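\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Necessary and sufficient conditions for inviscid damping]{Linear Inviscid Damping for Monotone Shear Flows: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strictly monotone shear flows $(U(y),0)$ in an infinite or finite periodic channel for which the linearized 2D Euler equations are stable, scatter and damp. We assume only that $U''$ is uniformly locally square integrable. Stability in $L^2$ is equivalent to scattering, and to a Muckenhoupt $A_2$ condition on the Evans function. Stability in Sobolev spaces is equivalent to a Penrose condition together with the same Sobolev regularity of $U''$, weighted at the walls. Decay of the vertical velocity at the rate $t^{-2}$ is equivalent to the Penrose condition together with quadratic decay of the local Fourier transforms of $U''\circ U^{-1}$. In the finite channel, necessity in this last statement is proved for flows that are regular near the walls.
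\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the 2D Euler equations linearized at a shear flow $(U(y),0)$,
\begin{equation}\label{eq:LE}
\p_t\omega+U\p_x\omega=U''v_2,\qquad v=\nabla^\perp\Delta^{-1}\omega,\qquad (x,y)\in\T_L\times I .
\end{equation}
The channel is either infinite, $I=\R$, or finite, $I=[0,1]$, with $v_2=0$ on the walls. Our only standing assumption is
\begin{equation}\label{eq:U}
0<\kappa^{-1}\le U'\le\kappa,\qquad U''\in L^2_\ul(I).
\end{equation}
Here $H^s_\ul$ consists of the functions whose $H^s$ norms on unit intervals are uniformly bounded. The second condition makes $\omega\mapsto U''v_2$ bounded on $L^2$. The $x$ average of $\omega$ is conserved, and we take it to be zero. We ask for which $U$ the scattered vorticity
\[
W(t,x,y)=\omega(t,x+tU(y),y)
\]
stays bounded and converges, and for which $U$ the velocity decays as it does for Couette flow.

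\subsection{Motivation and literature}

For $U(y)=y$ the optimal rates are $\|v\|_{L^2}=\mathcal O(t^{-1})$ and $\|v_2\|_{L^2}=\mathcal O(t^{-2})$, for data with one and two derivatives in $y$ respectively; see Lin and Zeng \cite{LZ}. For other monotone flows, the following results are closest to ours.
\begin{itemize}
\item Zillinger \cite{Z1} proved $H^2$ stability of $W$, these rates and scattering in both channels, provided $L\|U''\circ U^{-1}\|_{W^{3,\infty}}$ is small. In the finite channel the data must vanish on the walls, and he showed that this cannot be dropped for $H^2$ stability (see also \cite{Z2}). In the infinite channel he obtained $H^s$ stability under smallness in $W^{s+1,\infty}$.
\item Wei, Zhang and Zhao \cite{WZZ} removed the smallness condition for $U\in C^4([0,1])$. If there are no embedded eigenvalues, they obtain the optimal rates and scattering for data with no component in the discrete spectrum. Other approaches are due to Wei, Zhang and Zhu \cite{WZZhu} and Jia \cite{J1}, again for $U\in C^4$, and to Grenier, Nguyen, Rousset and Soffer \cite{GNRS}. For wave operators in the infinite channel see Li and Zhao \cite{LiZ}.
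\item For $U\in C^{2,\alpha}$, $\alpha>\frac12$, without inflection points, Stepin \cite{St} proved decay of the stream function at any rate $t^{-\nu}$, $\nu<\alpha$.
\item Smooth flows with an embedded eigenvalue were studied by Ren and Zhang \cite{RZ}, and by Li, Ren, Wang and Zhang \cite{LRWZ}, who proved $L^2$ instability.
\end{itemize}
In all of these works a certain smoothness of $U$ is a hypothesis. We give conditions that are necessary and sufficient in the whole class \eqref{eq:U}.

\subsection{Strategy and main results}

The Fourier mode with wave number $k$ satisfies
\[
\p_t\omega+ikR_k\omega=0,\qquad R_k=U+U''G_k,\qquad G_k=(k^2-\p_y^2)^{-1},
\]
with Dirichlet conditions. As $R_k$ commutes with complex conjugation, it suffices to consider $k\in\frac{2\pi}L\mathbb N$ and $t\ge0$. For $c$ in the upper half-plane $\C_+$, consider the Rayleigh equation
\[
\varphi''=\Big(k^2+\frac{U''}{U-c}\Big)\varphi .
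\]
If $I=\R$, let $\varphi^0_\pm=e^{\mp ky}$, and let $\varphi_\pm$ be the solutions with $\varphi_\pm/\varphi^0_\pm\to1$ as $y\to\pm\infty$. They exist by Lemma \ref{lem:jost}. If $I=[0,1]$, let $\varphi_-^0=\sinh ky$ and $\varphi^0_+=\sinh k(1-y)$, and let $\varphi_-,\varphi_+$ be the solutions with the same Cauchy data at $0$ and $1$ respectively. With $[\varphi,\chi]=\varphi\chi'-\varphi'\chi$, the \emph{Evans function} is
\[
E_k(c)=[\varphi_+,\varphi_-]\big/[\varphi^0_+,\varphi^0_-].
\]

We use three conditions. The first two are the Penrose and Muckenhoupt conditions
\begin{gather}
\inf_k\,\inf_{c\in\C_+}|E_k(c)|>0,\tag{P}\\
\sup_k\,\sup_{\e>0}\,\sup_T\ \big\langle|E_k(\cdot+i\e)|^2\big\rangle_T\,\big\langle|E_k(\cdot+i\e)|^{-2}\big\rangle_T<\infty,\tag{M}
\end{gather}
where $\langle\cdot\rangle_T$ is the average over a bounded interval $T\subset\R$. For the third, let $\cA$ be the class of $F\in L^1_{\rm loc}(\R)$ such that
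\[
\sup_{a,t\in\R}\ \langle t\rangle^2\Big|\int\chi(z-a)F(z)e^{-itz}dz\Big|<\infty\quad\text{for every }\chi\in C_c^\infty(\R).
\]
It contains $H^2_\ul$, and also all compactly supported functions whose derivative has bounded variation. The condition is
\begin{equation}
f:=U''\circ U^{-1}\text{ is the restriction to }U(I)\text{ of a function in }\cA.\tag{F}
\end{equation}

\begin{thm}[$L^2$ stability and scattering]\label{thm:L2}
In either channel, the following are equivalent.
\begin{enumerate}
\item[(a)] $\|\omega(t)\|_{L^2}\lesssim\|\omega_0\|_{L^2}$ for all $t$ and all $\omega_0\in L^2$.
\item[(b)] For every $\omega_0\in L^2$, $W(t)$ has a limit $W^\infty$ in $L^2$ as $t\to\infty$.
\item[(c)] Condition \textup{(M)} holds.
\end{enumerate}
In this case $\|v(t)\|_{L^2}\to0$. If $U''\in L^\infty$, then \textup{(P)} implies \textup{(M)}.
\end{thm}

\begin{thm}[Sobolev stability]\label{thm:Hs}
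Consider the estimate
\begin{equation}\label{eq:stab}
\sup_t\|W(t)\|_{L^2_xH^s_y}\lesssim\|\omega_0\|_{L^2_xH^s_y}.
\end{equation}
\begin{enumerate}
\item[(a)] Let $I=\R$ and let $s\ge1$ be an integer. Then \eqref{eq:stab} holds if and only if $U''\in H^s_\ul$ and \textup{(P)} holds.
\item[(b)] Let $I=[0,1]$ and $s=2$. Then \eqref{eq:stab} holds for all data vanishing on the walls if and only if $y(1-y)U''\in H^2$ and \textup{(P)} holds.
\item[(c)] Let $I=[0,1]$ and $U''\in H^1$. Then \textup{(P)} holds if and only if no $R_k$ has an eigenvalue in $L^2$, real or not. In this case \eqref{eq:stab} holds with $s=1$ for all data.
\end{enumerate}
\end{thm}

\begin{thm}[Linear inviscid damping]\label{thm:damp}
\leavevmode
\begin{enumerate}
\item[(a)] If $U''\in H^1_\ul$ and \textup{(P)} holds, then $\|v(t)\|_{L^2}\lesssim\langle t\rangle^{-1}\|\omega_0\|_{H^{-1}_xH^1_y}$.
\item[(b)] If \textup{(P)} and \textup{(F)} hold, then, with no boundary condition on $\omega_0$,
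\begin{equation}\label{eq:damp}
\|v_2(t)\|_{L^2}\lesssim\langle t\rangle^{-2}\|\omega_0\|_{H^{-1}_xH^2_y},
\end{equation}
and $\|W(t)-W^\infty\|_{L^2}\lesssim\langle t\rangle^{-1}\|\omega_0\|_{H^{-1}_xH^2_y}$. Both bounds also hold for the stable flows and the data of Theorem \ref{thm:Hs}(b).
\item[(c)] Let $I=\R$, or let $I=[0,1]$ and let $U$ be of class $H^4$ near the walls. Then \eqref{eq:damp} implies \textup{(P)} and \textup{(F)}.
\end{enumerate}
\end{thm}

In particular, the conclusions of the main theorem of \cite{Z1} ($H^2$ stability, both damping rates and scattering) hold \emph{if and only if} (P) holds and $U''\in H^2_\ul(\R)$, respectively $y(1-y)U''\in H^2([0,1])$. The hypothesis $U\in C^4$ of \cite{WZZ,WZZhu,J1} can be lowered to $U\in H^3$ for the rate $t^{-1}$, and to $U'''\in BV$ for the rate $t^{-2}$. The latter rate can fail for a flow that satisfies (P) and lies in $C^{3,\alpha}$ for all $\alpha<1$. We do not determine the exact regularity needed for the rate $t^{-1}$ alone, nor the regularity that \eqref{eq:damp} alone requires at a wall.

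The proof of Theorem \ref{thm:L2} starts from the fact that the Rayleigh operator becomes coercive, however large $U''$ is, once a Dirichlet condition is imposed at the critical layer. Removing this condition is a rank-one correction of size $1/|E_k|$. Stability thereby becomes a weighted inequality for the Hilbert transform. A link between similarity problems for rank-one perturbations and such inequalities is known in operator theory; see Nikolski and Treil \cite{NT}.

For Theorem \ref{thm:Hs} we differentiate simultaneously in $U(y)$ and in $c$. This is the good derivative used in \cite{J2,RZ}, and the Laplace transform of the vector field of \cite{WZZhu}. We estimate the commutators in $L^2$ with respect to $\Re c$, so that no derivative of $U$ is lost. Theorem \ref{thm:damp}(b) cannot be deduced from $H^2$ stability, which may fail under (F). We use a variational formula for the resolvent instead.

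\subsection{Outline of the article}
\begin{itemize}
\item Section \ref{sec:ray} contains the decomposition of the resolvent.
\item Section \ref{sec:L2} proves Theorem \ref{thm:L2}.
\item Section \ref{sec:pen} shows that regularity of $W$ gives damping, and that damping forces (P).
\item Section \ref{sec:Hs} proves Theorem \ref{thm:Hs}.
\item Section \ref{sec:damp} proves Theorem \ref{thm:damp} and gives examples.
\end{itemize}
All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and we always write $c=\la+i\e$.

\section{The Rayleigh equation for rough shear flows}\label{sec:ray}

In this section and the next, we fix $k$ and replace $U(y)$, $I$, $c$ by $kU(y/k)$, $kI$, $kc$. This turns $kR_k$ into $R=U+U''G$ with $G=(1-\p_y^2)^{-1}$, on $I=\R$ or $I=[0,\ell]$, $\ell\ge2\pi/L$. We write $E$ for its Evans function. The constant $\kappa$ and the quantities in (P) and (M) are unchanged. The norms $\|U''\|_{L^2_\ul}$ and, in the finite channel, $\|U''\|_{L^2(0,\ell)}$ are bounded uniformly in $k$. Hence implicit constants do not depend on $k$.

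Let $d(y)=\min(1,\operatorname{dist}(y,\p I))$, so that $d=1$ if $I=\R$. The explicit kernel of $G$ satisfies
\begin{equation}\label{eq:G}
G(y,y)\approx d(y),\qquad 0\le G(y,y')\lesssim\frac{d(y)d(y')}{d(y')+|y-y'|}\,e^{-|y-y'|/2}.
\end{equation}
Let $y_c\in I$ be the point that minimizes $|U-\la|$, and put $d_c=d(y_c)$. Both depend only on $\la$, and $|U(y)-c|\gtrsim|y-y_c|+\e$. We define
\begin{gather*}
V_c=\frac{U''}{U-c},\qquad H_c=-\p_y^2+1+V_c:H^1_0\to H^{-1},\\
a_c(\varphi,\chi)=\int\varphi'\chi'+(1+V_c)\varphi\chi,\qquad \cH_c=\{\varphi\in H^1_0(I):\varphi(y_c)=0\}.
\end{gather*}
Hardy's inequality and the bound $|\varphi(y)|\le|y-y_c|^{1/2}\|\varphi'\|_2$ give
\begin{equation}\label{eq:hardy}
\Big\|\langle U-\la\rangle\frac{\varphi}{U-\la}\Big\|_2+\e^{1/2}\|\langle U-\la\rangle V_c\varphi\|_2\lesssim\|\varphi\|_{H^1}\qquad(\varphi\in\cH_c,\ \e\le1).
\end{equation}

\begin{lem}[Homogeneous solutions]\label{lem:jost}
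Let $n_\pm=\varphi_\pm/\varphi_\pm^0$. The following statements hold, together with their analogues for $n_+$.
\begin{enumerate}
\item[(a)] The function $n_-(y,c)$ is analytic in $c\notin U(I\cap(-\infty,y])$. If $c$ has distance at least $\eta$ from this set, then $|n_--1|\le C(\eta)$, where $C(\eta)\to0$ as $\eta\to\infty$. Likewise $E$ is analytic in $\C_+$, and $|E-1|\le C(\eta)$ for $\e\ge\eta$.
\item[(b)] For $c\in\C_+$ and $y\le y_c$ we have $|n_-|\lesssim1$, and $n_-$ has a real limit as $\e\downarrow0$. In the finite channel also $|n_--1|\lesssim y^{1/2}$ there.
\end{enumerate}
\end{lem}

If $E(c)=0$, then $-V_c\varphi_-$ is an eigenfunction of $R$. Otherwise $H_c^{-1}$ has the kernel $\varphi_-(\min(y,y'))\varphi_+(\max(y,y'))/[\varphi_+,\varphi_-]$, which is $\mathcal O_\eta(G(y,y')/|E|)$ for $\e\ge\eta$, and
\begin{equation}\label{eq:res}
\begin{split}
(R-c)^{-1}h&=\frac h{U-c}-V_cH_c^{-1}\Big(\frac h{U-c}\Big),\\
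(R^*-c)^{-1}h&=\frac h{U-c}-\frac1{U-c}H_c^{-1}(V_ch).
\end{split}
\end{equation}

\begin{lem}[Rank-one decomposition]\label{lem:krein}
There is $\e_0\in(0,1]$ such that the following holds for $0<\e\le\e_0$.
\begin{enumerate}
\item[(a)] The form $a_c$ is uniformly bounded on $H^1\times\cH_c$, and $\Re a_c(\varphi,\bar\varphi)\gtrsim\|\varphi\|^2_{H^1}$ on $\cH_c$. Let $\Gamma_c:\cH_c^*\to\cH_c$ be the corresponding solution operator. If $d_c=0$, then $H_c^{-1}=\Gamma_c$ and $|E(c)|\approx1$.
\item[(b)] Let $d_c>0$. Put $\theta=\varphi_\pm/\varphi_\pm(y_c)$ for $\pm(y-y_c)\ge0$, and $N=n_-(y_c)n_+(y_c)G(y_c,y_c)$. Then $|N|\approx d_c$, $\|\theta\|_{H^1}^2\approx d_c^{-1}$, and
\begin{gather}
|\theta-1|\lesssim\Big(\frac{|y-y_c|}{d_c}\Big)^{1/2},\qquad|\theta|\lesssim\frac{d(y)\,e^{-|y-y_c|/2}}{d_c+|y-y_c|}\le1,\label{eq:theta}\\
E=N\Big(\|\theta\|_{H^1}^2+\int V_c|\theta|^2\Big).\label{eq:EN}
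\end{gather}
If $E(c)\ne0$, then
\begin{equation}\label{eq:krein}
H_c^{-1}=\Gamma_c+\frac NE\,\theta\,\langle\theta,\cdot\rangle,\qquad 1+\|H_c^{-1}\|_{H^{-1}\to H^1}\approx1+\frac1{|E|}.
\end{equation}
\end{enumerate}
\end{lem}

We denote the Poisson integral in $\C_+$ by $\cP$.

\begin{lem}[The Evans function]\label{lem:E}
\leavevmode
\begin{enumerate}
\item[(a)] We have $|E(c)|\lesssim1+d_c\e^{-1/2}$ and $\sup_\e\|E(\cdot+i\e)\|_{L^2_\ul}\lesssim1$.
\item[(b)] The function $\mu=\Im E(\cdot+i0)$ vanishes outside $U(I)$. For almost every $\la=U(y)$,
\begin{equation}\label{eq:mu}
\mu(\la)=\pi N(\la+i0)\frac{U''(y)}{U'(y)},\qquad|\mu(\la)|\approx d(y)|U''(y)|.
\end{equation}
Moreover,
\begin{equation}\label{eq:PE}
\cP[|E|^2](c)=\Re\big(E(c)^2\big)+2\cP[\mu^2](c).
\end{equation}
\item[(c)] If $E$ has no zeros in $\C_+$, then $|E|\approx_\eta1$ on $\{\e\ge\eta d_c\}$ for every $\eta>0$.
\end{enumerate}
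\end{lem}

If $E$ has no zeros, then by (c) and \eqref{eq:res} the resolvent is bounded on every half-plane $\e\ge\eta>0$. By the Gearhart--Pr\"uss theorem \cite{Pr}, $e^{-itR}$ then grows subexponentially. Hence $(R-c)^{-1}=i\int_0^\infty e^{ict}e^{-itR}dt$ throughout $\C_+$.

\begin{proof}[Proof of Lemma \ref{lem:jost}]
In the finite channel, $E=n_-(\ell)$ and
\[
n_-(y)=1+\int_0^y\frac{\sinh(y-y')\sinh y'}{\sinh y}\,V_c(y')n_-(y')\,dy'.
\]
The fraction lies between $0$ and $\min(1,y-y')$. Iteration gives
\[
|n_-(y)-1|\le\exp\Big(C\Big\|\frac{\min(1,y-\cdot)}{U-c}\Big\|_{L^2(0,y)}\Big)-1 .
\]
The norm is $\mathcal O(\eta^{-1/2})$ in case (a), and $\mathcal O(\min(1,y)^{1/2})$ in case (b). The limit exists by dominated convergence.

In the infinite channel $V_c$ need not be integrable. Put $q=U'/(U-c)$, so that $V_c=q'+q^2$, and write
\[
\varphi_-=e^y(A_-+B_-),\qquad\varphi_-'-q\varphi_-=e^y(A_--B_-).
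\]
The Rayleigh equation becomes $A_-'=qB_-$, $B_-'=-2B_-+qA_-$. We solve it in the form
\[
A_-(y)=1+\int_{-\infty}^yqB_-,\qquad B_-(y)=\int_{-\infty}^ye^{-2(y-y')}q(y')A_-(y')\,dy'.
\]
With $Q=\|q\|_{L^2(-\infty,y)}\lesssim\eta^{-1/2}$, Young's inequality and iteration give $|A_--1|\le e^{Q^2}-1$ and $|B_-|\le Qe^{Q^2}$. If $A_+,B_+$ are defined symmetrically, then $E=A_+A_--B_+B_-$. This proves (a), and also (b) for $y\le y_1:=y_c-1$. For $y_1\le y\le y_c$ we iterate
\[
\varphi_-(y)=\varphi_-(y_1)+(y-y_1)\varphi_-'(y_1)+\int_{y_1}^y(y-y')(1+V_c(y'))\varphi_-(y')\,dy',
\]
in which $(y-y')|V_c(y')|\lesssim|U''(y')|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:krein}]
Boundedness follows from Hardy's inequality. For $\varphi\in\cH_c$, integration by parts gives the classical identity (cf.\ \cite[Section 3]{WZZ})
\[
a_\la(\varphi,\bar\varphi)=\int\Big|\varphi'-\frac{U'\varphi}{U-\la}\Big|^2+|\varphi|^2\ge\|\varphi\|_2^2 .
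\]
Also $|\int V_\la|\varphi|^2|\lesssim\|\varphi'\|_2\|U''\varphi\|_2\lesssim\|\varphi\|_{H^1}^{3/2}\|\varphi\|_2^{1/2}$. Thus $a_\la(\varphi,\bar\varphi)\ge\frac12\|\varphi\|_{H^1}^2-C\|\varphi\|_2^2$, and the two bounds together show that $a_\la$ is coercive. By \eqref{eq:hardy},
\[
|(a_c-a_\la)(\varphi,\bar\varphi)|\le\e\|V_c\varphi\|_2\Big\|\frac\varphi{U-\la}\Big\|_2\lesssim\e^{1/2}\|\varphi\|_{H^1}^2 .
\]
Hence $a_c$ is coercive for small $\e$.

Suppose that $I_-=I\cap\{y<y_c\}$ is not empty. By coercivity, $H_c\theta=0$ has a solution on $I_-$ with $\theta(y_c)=1$ and $\|\theta\|^2_{H^1(I_-)}\lesssim\min(1,|I_-|)^{-1}$, which vanishes at the left wall if there is one. It is a multiple of $\varphi_-$.

We claim that $|n_-(y_c)|\gtrsim1$. By Lemma \ref{lem:jost} there are constants $\Lambda,r_0>0$ such that $|n_-(y)|\ge\frac12$ for $y\le y_c-\Lambda$ and, in the finite channel, for $y\le\min(r_0,y_c)$. In the finite channel we may therefore assume $y_c>r_0$, and we put $y_1=\max(r_0,y_c-\Lambda)$. In the infinite channel we put $y_1=y_c-\Lambda$. Then $|\theta(y_1)|\lesssim1$ and $\varphi^0_-(y_1)\approx\varphi_-^0(y_c)$, which proves the claim. The same argument applies to $n_+$.

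If $d_c=0$, then $E$ equals $n_-(\ell)=n_-(y_c)$ or $n_+(0)=n_+(y_c)$, and (a) follows. If $d_c>0$, we obtain $|N|\approx d_c$, $\|\theta\|^2_{H^1}\approx d_c^{-1}$ and $|\theta|\lesssim G(\cdot,y_c)/d_c$. These give \eqref{eq:theta}. The jump of $\theta'$ at $y_c$ shows that $a_c(\theta,\chi)=(E/N)\chi(y_c)$ for all $\chi\in H^1_0$. Taking $\chi=\bar\theta$ gives \eqref{eq:EN}. The splitting $H_0^1=\cH_c\oplus\C\theta$ is orthogonal for $a_c$, which gives \eqref{eq:krein}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
For (a) we may assume $\e\le\e_0$ and $d_c>0$. By \eqref{eq:theta},
\begin{equation}\label{eq:Vtheta}
\Big|\int V_c|\theta|^2\Big|\le\|U''\theta\|_2\Big\|\frac\theta{U-c}\Big\|_2\lesssim\e^{-1/2},
\end{equation}
which gives the pointwise bound. If $|y_c-y_0|\le1$, then Hardy's inequality for $|\theta|^2-1$ gives
\[
\int V_c|\theta|^2=\int_{|y-y_0|\le2}V_c+\mathcal O(d_c^{-1/2}).
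\]
The last integral is the Cauchy integral of an $L^2$ function, and (a) follows.

Thus $E/(c+i)$ belongs to the Hardy space $H^2(\C_+)$, so $E$ and $E^2$ are the Poisson integrals of their boundary values. Since $|E|^2=\Re E^2+2\mu^2$ on $\R$, we obtain \eqref{eq:PE}. By \eqref{eq:theta},
\[
\Im\int V_c|\theta|^2=\int\frac{\e U''|\theta|^2}{|U-c|^2}\longrightarrow\pi\frac{U''}{U'}(y_c)\qquad\text{for almost every }\la\in U(I).
\]
By Lemma \ref{lem:jost}(b), $N$ has a real limit, and so does $E$ when $d_c=0$. This proves (b).

By \eqref{eq:EN} and \eqref{eq:Vtheta} there is $C_1$ such that $|E|\approx1$ for $C_1d_c^2\le\e\le\e_0$. At the remaining points of $\{\e\ge\eta d_c\}$ we have $\e\ge\eta':=\min(\e_0,\eta^2/C_1)$. For a suitable $C=C(\eta')$, the function $\log(C/|E|)$ is positive and harmonic in $\{\e>\eta'/2\}$, and it is bounded for large $\e$. Harnack's inequality gives (c).
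\end{proof}

\section{$L^2$ stability and scattering}\label{sec:L2}

We use the following classical results.
\begin{itemize}
\item (Sz.-Nagy \cite{Sz}.) If $\sup_{t\in\R}\|e^{-itR}\|\le K$, then $R=SAS^{-1}$ with $A$ self-adjoint and $\|S^{\pm1}\|\le K$. Consequently $\e\|(R-c)^{-1}h\|^2$ is comparable to the Poisson integral of the spectral measure of $S^{-1}h$. The analogous statement holds for $R^*$.
\item (Pearson \cite{Pe}.) If $A,B$ are self-adjoint, $X$ is bounded and $BX-XA$ is of trace class, then $e^{itB}Xe^{-itA}$ converges strongly on the absolutely continuous subspace of $A$ as $t\to\infty$.
\item (Hunt, Muckenhoupt and Wheeden \cite{HMW}.) A weight $w$ belongs to $A_2$ if $\sup_T\langle w\rangle_T\langle w^{-1}\rangle_T<\infty$. In this case
\[
\cM F(\la):=MF(\la)+\sup_{0<a<b}\Big|\int_{a<|z-\la|<b}\frac{F(z)}{z-\la}dz\Big|
\]
is bounded on $L^2(w)$, where $M$ is the Hardy--Littlewood maximal operator. Applying this to indicator functions gives $\cP[w^{\pm1}](c)\approx\langle w^{\pm1}\rangle_{(\la-\e,\la+\e)}$, and so $\cP[w]\cP[w^{-1}]\lesssim1$.
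\end{itemize}

\begin{lem}[Necessity]\label{lem:nec}
If $\sup_t\|e^{-itR}\|\le K$, then the weights $|E(\cdot+i\e)|^2$, $\e>0$, have $A_2$ constants $\lesssim_K1$.
\end{lem}

\begin{lem}[Resolvent estimate]\label{lem:suf}
Suppose these weights have $A_2$ constants at most $K$. Then $E$ has no zeros in $\C_+$, and for $h\in L^2$ and $0<\e\le\e_0$,
\begin{equation}\label{eq:nab}
\e\int_\R\|(R-c)^{-1}h\|^2+\|(R^*-c)^{-1}h\|^2\,d\la\lesssim_K\|h\|^2 .
\end{equation}
Moreover, $\e\|(R-c)^{-1}h\|^2\le\cP[F_1](c)+F_2(\la)$ with $F_1,F_2\in L^1(\R)$ independent of $\e$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The implication (b)$\Rightarrow$(a) is the uniform boundedness principle, and (a)$\Rightarrow$(c) is Lemma \ref{lem:nec}.

Assume (c). We deduce (a) from \eqref{eq:nab} as in the similarity criterion of van Casteren \cite{vC} and Naboko \cite{Na}. Plancherel's theorem with $\e=1/t$ gives $\int_0^t\|e^{-i\sigma R}h\|^2d\sigma\lesssim t\|h\|^2$ for $t\ge1/\e_0$, and likewise for $R^*$. Hence
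\[
t|\langle e^{-itR}h,h'\rangle|=\Big|\int_0^t\langle e^{-i\sigma R}h,e^{-i(t-\sigma)R^*}h'\rangle d\sigma\Big|\lesssim t\|h\|\|h'\|.
\]
Times $t\le1/\e_0$ are covered by $\|U''G\|\lesssim1$. All constants are uniform in $k$, so (a) holds.

By dominated convergence, it now suffices to prove (b) and $\|v\|_{L^2}\to0$ for a single $k$. Write $R=SAS^{-1}$. By the last assertion of Lemma \ref{lem:suf}, the spectral measures of $A$ are absolutely continuous. In particular $e^{-itR}\to0$ weakly. The operators $(U+i)^{-1}U''G^{1/2}$ and $G^{1/2}(U+i)^{-1}$ are Hilbert--Schmidt, because $G(y,y)$ is bounded. Therefore
\[
Y:=(R+i)^{-1}-(U+i)^{-1}=-(U+i)^{-1}U''G(R+i)^{-1}
\]
is of trace class. For $X=(U+i)^{-1}S(A+i)^{-1}$ we have $UX-XA=YS$. By Pearson's theorem, $e^{itU}(U+i)^{-1}e^{-itR}(R+i)^{-1}$ converges strongly. As $Y$ is compact, so does $e^{itU}e^{-itR}(R+i)^{-2}$. Density and (a) give (b). Furthermore $\|G^{1/2}\omega(t)\|=\|G^{1/2}e^{-itU}W^\infty\|+o(1)\to0$, since $G^{1/2}(U+i)^{-1}$ is compact.

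Finally, let $U''\in L^\infty$ and assume (P). Then $|\mu|\lesssim1$, and \eqref{eq:PE} gives $\cP[|E-E(c)|^2](c)\lesssim1$. By (P), we also have $|E^{-1}-E(c)^{-1}|\lesssim|E-E(c)|/|E(c)|$. Thus
\[
|E(c)|^{\pm2}\le\cP[|E|^{\pm2}](c)\lesssim|E(c)|^{\pm2}.
\]
If $u$ is positive and harmonic in $\C_+$, and $T=(\la_0-\delta,\la_0+\delta)$, then
\begin{equation}\label{eq:harm}
\langle u(\cdot+i\e)\rangle_T\lesssim u(c_T),\qquad c_T:=\la_0+i(\e+\delta).
\end{equation}
Applying this to $\cP[|E|^{\pm2}]$ gives (M).
\end{proof}

We now prove the two lemmata.

\begin{proof}[Proof of Lemma \ref{lem:nec}]
We have $\|(R-c)^{-1}\|\le K/\e$, so $E$ has no zeros. Fix a small constant $r>0$. For $\la_0=U(y_0)$ with $d_0=d(y_0)>0$, let
\[
B(\la_0)=\{c:|\la-\la_0|\le rd_0,\ 0<\e\le2rd_0\}.
\]
On this set $\e\le\e_0$ and $d_c\approx d_0$. By \eqref{eq:theta}, $|\theta|\approx1$ on $\{|y-y_c|\le\kappa rd_0\}$, which contains $y_0$. Hence $\|\theta/(U-c)\|_2\approx\e^{-1/2}$.

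\emph{Step 1: on $B(\la_0)$, $|E|^{-2}$ is comparable to a positive harmonic function on $\C_+$.} Let $e=G(\cdot,y_0)$. Since $(R^*-c)\frac{\varphi}{U-c}=GH_c\varphi$, formula \eqref{eq:krein} gives
\[
(R^*-c)^{-1}e=\frac{H_c^{-1}\delta_{y_0}}{U-c}=\frac NE\,\frac{\theta(y_0)\theta}{U-c}+\frac{\Gamma_c\delta_{y_0}}{U-c}.
\]
The first term has norm $\approx\e^{-1/2}d_0/|E|$. By \eqref{eq:hardy}, the second has norm $\lesssim\|\delta_{y_0}\|_{H^{-1}}\approx d_0^{1/2}$. Lemma \ref{lem:E}(a) gives $\e d_0\lesssim d_0^2/|E|^2$. Therefore
\[
d_0^2|E(c)|^{-2}\approx\e\|(R^*-c)^{-1}e\|^2+\e d_0 ,
\]
and Sz.-Nagy's theorem proves the claim. As $\|e\|\lesssim d_0$, we also obtain $|E|^2\gtrsim\e$ on $B(\la_0)$.

\emph{Step 2: $\cP[|E|^2]\lesssim|E|^2$ on $\C_+$.} By \eqref{eq:mu} and \eqref{eq:PE}, we have to show that
\[
\e\int\frac{d(y)^2|U''|^2}{|U-c|^2}dy\lesssim|E(c)|^2 .
\]
If $\e\ge rd_c$, then $d(y)\lesssim\min(1,|U-c|)$, so the left side is $\lesssim1\approx|E|^2$. Let $\e<rd_c$. In the same way, the region $|y-y_c|\ge rd_c$ contributes $\lesssim\e\lesssim|E|^2$. The rest contributes $\lesssim\e d_c^2\|V_c\theta\|_2^2$. Insert \eqref{eq:krein} into the first formula of \eqref{eq:res}. By \eqref{eq:hardy}, all terms except the rank-one term have operator norm $\lesssim1/\e$. Hence so does the rank-one term:
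\[
\frac{d_c}{|E|}\|V_c\theta\|_2\,\e^{-1/2}\lesssim\e^{-1}.
\]
This is the required bound.

\emph{Step 3.} Let $T=(\la_0-\delta,\la_0+\delta)$. By Step 2 and \eqref{eq:harm},
\[
\langle|E(\cdot+i\e)|^2\rangle_T\lesssim|E(c_T)|^2 .
\]
It remains to prove the same bound with the exponent $-2$. If $\e,\delta\le rd_{\la_0}$, it follows from Step 1 and \eqref{eq:harm}. Otherwise $d_\la\lesssim\e+\delta$ on $T$, and $|E(c_T)|\approx1$ by Lemma \ref{lem:E}(c). If $\delta\le\e$, that lemma also gives $|E|\approx1$ on $T+i\e$.

Let $\delta>\e$. The points $\la\in T$ with $rd_\la\le\e$ contribute $\mathcal O(\delta)$ to $\int_T|E|^{-2}$. The other points are covered by a family of intervals $(\la-rd_\la,\la+rd_\la)$ with bounded overlap, all contained in a fixed dilate of $T$. On each of them, the case already treated shows that $|E(\cdot+i\e)|^{-2}$ has average $\lesssim1$. Thus $\int_T|E|^{-2}\lesssim\delta$.
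\end{proof}

For Lemma \ref{lem:suf} we need an elementary bound. Suppose that $|\vartheta(\la)|\le1$ and $|\vartheta(z)-\vartheta(\la)|\le(|z-\la|/\delta)^{1/2}$ for $|z-\la|\le\delta$. Then
\begin{equation}\label{eq:sing}
\Big|\int_{|z-\la|\le\delta}\frac{\vartheta F}{z-c}dz\Big|\lesssim\cM F(\la')\qquad\text{whenever }|\la'-\la|\le\e .
\end{equation}
Indeed, the region $|z-\la|\le2\e$ contributes $\mathcal O(MF(\la'))$. On the rest we replace $\vartheta$ by $\vartheta(\la)$, then $c$ by $\la'$, and then the region by $\{2\e<|z-\la'|<\delta\}$. Each replacement costs $\mathcal O(MF(\la'))$.

\begin{proof}[Proof of Lemma \ref{lem:suf}]
There are no zeros, because $|E|^{-2}$ is locally integrable on every horizontal line. By Lemma \ref{lem:E}(c),
\[
\cP[|E(\cdot+i\e)|^2](\la+i)\ge|E(c+i)|^2\gtrsim1 .
\]
The $A_2$ condition therefore bounds $\|1/E(\cdot+i\e)\|_{L^2_\ul}$ uniformly in $\e$. So $1/E$ is also the Poisson integral of its boundary values. By Fatou's lemma, $w=|E(\cdot+i0)|^{-2}$ belongs to $A_2$. It follows that
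\begin{equation}\label{eq:w}
|E(c)|^{-2}\le\cP[w]\lesssim\langle w\rangle_{(\la-\e,\la+\e)},\qquad\cP[\mu^2]\le\cP[w^{-1}]\lesssim\frac1{\cP[w]}\le|E(c)|^2 .
\end{equation}

Insert \eqref{eq:krein} into \eqref{eq:res}. The quantity $\e\|h/(U-c)\|^2$ is the Poisson integral of a function with $L^1$ norm $\pi\|h\|^2$. By \eqref{eq:hardy} and its dual,
\[
\e\Big\|V_c\Gamma_c\frac h{U-c}\Big\|^2+\e\Big\|\frac{\Gamma_c(V_ch)}{U-c}\Big\|^2\lesssim\Big\|\frac h{\langle U-\la\rangle}\Big\|^2,
\]
and the right side has integral $\lesssim\|h\|^2$ in $\la$. There remain the rank-one terms, which occur only if $d_c>0$. We use the variable $z=U(y)$ and put $\delta=d_c/(2\kappa)$.

For $R$, the bound $d_c|\theta|\lesssim d$ and \eqref{eq:w} give $\e|N/E|^2\|V_c\theta\|^2\lesssim\cP[\mu^2]/|E|^2\lesssim1$. By \eqref{eq:sing} with $\vartheta=\theta$, and by \eqref{eq:theta},
\[
\Big|\int\frac{\theta h}{U-c}dy\Big|\lesssim\cM\Big(\frac h{U'}\circ U^{-1}\Big)(\la)+\int\frac{d(y)|h(y)|}{(d(y)+|y-y_c|)^2}dy .
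\]
The right side does not depend on $\e$. Its $L^2$ norm is $\lesssim\|h\|$, since the transpose of the last integral operator is dominated by $M$. This proves both assertions for $R$.

For $R^*$, we have $\e\|\theta/(U-c)\|^2\lesssim1$. Define $F$ by $F\circ U=d\,U''h/U'$, so that $\int|F|^2w\lesssim\|h\|^2$ by \eqref{eq:mu}. Apply \eqref{eq:sing} with $\vartheta=d_c\theta/d$. For $|z-\la|>\delta$, \eqref{eq:theta} gives $|\vartheta|/|z-c|\lesssim\rho/(\rho+|z-\la'|)^2$ with $\rho=\max(\delta,\e)$. Hence $d_c|\int\theta V_ch|\lesssim\cM F(\la')$ whenever $|\la'-\la|\le\e$. By \eqref{eq:w},
\[
\Big|\frac NE\int\theta V_ch\Big|^2\lesssim\big\langle w\,(\cM F)^2\big\rangle_{(\la-\e,\la+\e)} .
\]
Integration in $\la$ gives $\int w(\cM F)^2\lesssim\int w|F|^2\lesssim\|h\|^2$.
\end{proof}

\section{Damping under regularity assumptions and the Penrose condition}\label{sec:pen}

We return to the original variable $y$, but measure time in units of $1/k$. Thus $\omega(t)=e^{-itR_k}\omega_0$, $W=e^{itU}\omega$ and $\psi=G_k\omega$. As in \cite{Z1}, we put
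\[
z=U(y),\qquad J=U(I),\qquad g=U'\circ U^{-1},\qquad f=gg'.
\]
Let $\|\varphi\|_k^2=\|\varphi'\|_2^2+k^2\|\varphi\|_2^2$, and let $\|\cdot\|_{-k}$ be the dual norm on $H^{-1}(J)$. Then $\|v\|_2\approx\|\psi\|_k$ and $\|v_2\|_2\approx k\|\psi\|_2$. Relative to the measure $dz$, the Rayleigh operator reads
\[
H_c=-\p_zg\p_z+\frac{k^2}g+\frac{g'}{z-c}.
\]
From $(z-c)^{-1}=i\int_0^\infty e^{i\sigma(c-z)}d\sigma$ we obtain, for $\varphi\in H_0^1(J)$ and $c,c'\in\C_+$,
\begin{equation}\label{eq:cauchy}
\Big|\int\frac\varphi{z-c}\Big|\lesssim\|\hat\varphi\|_1\lesssim k^{-1/2}\|\varphi\|_k,\qquad\Big|\int\frac\varphi{z-c}-\int\frac\varphi{z-c'}\Big|\lesssim|c-c'|^{1/2}\|\varphi'\|_2 .
\end{equation}

The first lemma is the duality argument of \cite{LZ,Z1}.

\begin{lem}\label{lem:dual}
If $U''\in H^1_\ul$, then $\|\psi\|_k\lesssim t^{-1}\|W\|_{H^1}$ and $\|\psi\|_2\lesssim t^{-2}\|W\|_{H^2}$.
\end{lem}

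\begin{proof}
In $\int\omega\chi\,dy=\int e^{-itz}(W\chi/g)\,dz$, take $\chi=\bar\psi$ and integrate by parts once, or take $\chi=G_k\bar\psi$ and integrate by parts twice. In both cases $\chi$ vanishes on the walls, and $\|G_k\psi\|_{H^2}\lesssim\|\psi\|_2$.
\end{proof}

The Evans function can be read off from the evolution of smooth data.

\begin{lem}\label{lem:read}
Fix $k$ and $\delta>0$, and suppose that $E_k$ has no zeros. Let $\la_0=U(y_0)$ with $\operatorname{dist}(y_0,\p I)\ge\delta$. Then there are test functions $\omega_0,e$, a disc centered at $\la_0$, and an analytic function $\alpha$ on it with $|\alpha|\approx1$, such that
\begin{equation}\label{eq:m}
m(c):=i\int_0^\infty e^{ict}\int_I\psi(t)e\,dy\,dt
\end{equation}
equals $\alpha(c)/E_k(c)$ in the upper half of the disc. The radius, the bounds for $\alpha$ and the norms of $\omega_0,e$ are uniform in $\la_0$.
\end{lem}

\begin{proof}
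Take $\omega_0,e\ge0$ to be translates of fixed bump functions, supported in $(y_0-2r,y_0-r)$ and $(y_0+r,y_0+2r)$. The kernel of $H_c^{-1}$ gives $m=\alpha/E_k$ with
\[
\alpha(c)=\frac1{[\varphi^0_+,\varphi^0_-]}\int\frac{\varphi_-\omega_0}{U-c}dy\int\varphi_+e\,dy .
\]
By Lemma \ref{lem:jost}(a), $\alpha$ is analytic and bounded in a fixed disc. For $c=\la_0+i\e$, it is $N\int\frac{\theta\omega_0}{U-c}\int\theta e$, up to the scaling in $k$. If $r$ is small, then $\Re\theta\ge\frac12$ on both supports. Letting $\e\to0$ gives $|\alpha(\la_0)|\gtrsim1$, and it remains to shrink the disc.
\end{proof}

\begin{lem}[Damping implies the Penrose condition]\label{lem:pen}
Suppose that for each $k$ there is $s$ such that $\|\psi(t)\|_2\lesssim_k\langle t\rangle^{-1}\|\omega_0\|_{H^s}$ for all test functions $\omega_0$ supported in the interior of $I$. Then no $E_k$ has a zero in $\C_+$. If in addition $U''\in H^1_\ul$, then \textup{(P)} holds.
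\end{lem}

\begin{proof}
If $E_k(c)=0$, then $p=\varphi_-/(U-c)\in H^2\cap H^1_0$ satisfies $R_k^*p=cp$. Hence $\int\psi(t)(k^2-\p_y^2)p\,dy=e^{-ict}\int\omega_0p\,dy$ grows exponentially for a suitable $\omega_0$, a contradiction.

Let $U''\in H^1_\ul$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:small}
\Big|\int\frac{g'\varphi\chi}{z-c}\Big|\lesssim k^{-1}\|g'\|_{H^1_\ul}\|\varphi\|_k\|\chi\|_k\qquad(\varphi,\chi\in H^1_0).
\end{equation}
So $H_c$ is uniformly coercive for large $k$. For these $k$, \eqref{eq:krein} and Lemma \ref{lem:E}(c) give $|E_k|\gtrsim1$.

Fix one of the finitely many other $k$, and let $\e$ be small. By \eqref{eq:cauchy}, $|\int V_c|\theta|^2|\lesssim\|\theta\|_{H^1}\approx d_c^{-1/2}$. Thus \eqref{eq:EN} gives $|E_k|\gtrsim1$ if $d_c$ is below a small constant. Elsewhere, Lemma \ref{lem:read} gives $1/|E_k|\lesssim\log(1/\e)$. Therefore $\|H_{\la+i\e}^{-1}\|\lesssim\log(1/\e)$ for all $\la$. On the other hand, $\|H_{\la+i\e'}-H_{\la+i\e}\|\lesssim\e^{1/2}$ for $0<\e'<\e$, by \eqref{eq:cauchy}. For one sufficiently small $\e$, a Neumann series bounds $H^{-1}_{\la+i\e'}$ uniformly in $\la$ and $\e'$. We conclude by \eqref{eq:krein} and Lemma \ref{lem:E}(c).
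\end{proof}

\begin{lem}\label{lem:eig}
Let $I=[0,1]$ and $U''\in H^1$. Then \textup{(P)} holds if and only if no $R_k$ has an eigenvalue.
\end{lem}

\begin{proof}
Under (P), the proof of Theorem \ref{thm:L2} shows that $R_k$ is similar to a self-adjoint operator with absolutely continuous spectrum.

Suppose that (P) fails. By \eqref{eq:small} it fails for a single $k$, and we may assume that $E_k$ has no zeros. By \eqref{eq:cauchy}, $H_c$ extends continuously in norm to $\e=0$, as a compact perturbation of an isomorphism. The preceding proof shows that $|E_k|\gtrsim1$ where $d_c$ is small. Hence $H_{\la+i0}\varphi=0$ for some $\varphi\ne0$ and some $\la$ in the interior of $J$. Pairing with $\bar\varphi$ and taking imaginary parts gives $g'(\la)|\varphi(\la)|^2=0$. By Hardy's inequality $V_\la\varphi\in L^2$, and this function is an eigenfunction of $R_k$.
\end{proof}

\section{Sobolev stability}\label{sec:Hs}

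Until Section \ref{sec:necreg} we assume (P) and $U''\in H^1_\ul$, and we let $0<\e<\e_0/(2k)$. Constants are independent of $\e$ and $k$. By \eqref{eq:krein},
\begin{equation}\label{eq:lap}
\|H_c^{-1}F\|_k\lesssim\|F\|_{-k}.
\end{equation}
The Laplace transform $u(z,c)=i\int_0^\infty e^{ict}\psi(t,z)dt$ vanishes on the walls and solves
\begin{equation}\label{eq:u}
H_cu=\frac h{z-c},\qquad h=\frac{\omega_0}g .
\end{equation}
We put
\[
D=\p_z+\p_\la,\qquad u_j=D^ju,\qquad\nn u^2=\int_\R\|u(\cdot,\la+i\e)\|_k^2\,d\la .
\]
Since $D(z-c)=0$,
\begin{equation}\label{eq:uj}
\begin{split}
H_cu_j&=\frac{h^{(j)}}{z-c}-\sum_{l=1}^j\binom jlH^{(l)}u_{j-l},\\
H^{(l)}&=-\p_zg^{(l)}\p_z+k^2(1/g)^{(l)}+\frac{g^{(l+1)}}{z-c}.
\end{split}
\end{equation}
For fixed $\e$ and $k$, the norms $\nn{u_j}$ that occur below are finite, by elliptic regularity in $z$ and Cauchy's formula in $c$. We write $\|\cdot\|_*\ge\|\cdot\|_{-k}$ for the norm dual to $(H^1(J),\|\cdot\|_k)$.

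\begin{lem}[Estimates in the spectral variable]\label{lem:tools}
For arbitrary functions $F(z)$, $V(\sigma,z)$ and $u(z,\la+i\e)$,
\begin{align}
\Big\|\int e^{i\sigma z}V\,d\sigma\Big\|_2^2&\lesssim k^{-1}\int\|V\|_k^2\,d\sigma,\label{eq:kato}\\
\int\Big\|\frac F{z-c}\Big\|_*^2d\la&\lesssim k^{-1}\|F\|_2^2,\label{eq:kato2}\\
\int\Big\|\frac{Fu}{z-c}\Big\|_{-k}^2d\la&\lesssim\|F\|_{L^2_\ul}^2\big(\nn u^2+\nn u\,\nn{Du}\big),\label{eq:mult}\\
\iint|F|^2\big(|u'|^2+k^2|u|^2\big)dz\,d\la&\lesssim\|F\|^2_{L^2_\ul}\big(\nn u^2+\nn{Du}^2\big).\label{eq:mult2}
\end{align}
If $u$ vanishes on the walls, then \eqref{eq:mult} also holds with $\|\cdot\|_*$ on the left.
\end{lem}

\begin{proof}
For \eqref{eq:kato} and \eqref{eq:kato2}, extension reduces us to $J=\R$. There $\int\|e^{-i\sigma z}F\|_{-k}^2d\sigma=\frac\pi k\|F\|_2^2$, and the two bounds follow by duality and by Plancherel's theorem.

For \eqref{eq:mult}, pair with a test function $\chi$. If $\la\notin J$, apply Hardy's inequality to whichever of $u,\chi$ vanishes on the walls. For $\la\in J$ put $\tau(\la)=u(\la,\la+i\e)$, so that $\tau'(\la)=(Du)(\la,\la+i\e)$. Split $J$ into intervals $J_n$ of length $\approx1$, and let $F_n$ be the restriction of $F$ to the unit neighborhood of $J_n$. For $\la\in J_n$ write
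\[
Fu=\tau F_n+F_n(u-\tau)+(F-F_n)u .
\]
By Hardy's inequality, the last two terms contribute $\mathcal O(\|F\|_{L^2_\ul}\|u\|_k\|\chi\|_k)$. For the first, use \eqref{eq:kato2} and $\sum_n\sup_{J_n}|\tau|^2\lesssim\|\tau\|_2^2+\|\tau\|_2\|\tau'\|_2$.

Finally, let $Y(z)=\int(|u'|^2+k^2|u|^2)d\la$. Then $Y'=\int D(|u'|^2+k^2|u|^2)d\la$. So $\|Y\|_{W^{1,1}}\lesssim\nn u^2+\nn{Du}^2$, which gives \eqref{eq:mult2}.
\end{proof}

By \eqref{eq:lap}, \eqref{eq:kato2} and \eqref{eq:cauchy},
\begin{equation}\label{eq:u0}
\nn u\lesssim k^{-1/2}\|h\|_2,\qquad\sup_\la\|u\|_k\lesssim k^{-1/2}\|h\|_{H^1}.
\end{equation}
Integrating the equation in time gives
\begin{equation}\label{eq:Xi}
W(t)=\omega_0-if\,\Xi(t),\qquad\Xi(t)=\int_0^te^{i\sigma z}\psi(\sigma)\,d\sigma .
\end{equation}
Since $u_j$ is the Laplace transform of $(\p_z+it)^j\psi$, Plancherel's theorem and \eqref{eq:kato} yield
\begin{equation}\label{eq:Xij}
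\sup_t\|\p_z^j\Xi(t)\|_2\lesssim k^{-1/2}\liminf_{\e\to0}\nn{u_j}.
\end{equation}

\subsection{Stability for an infinite channel}\label{sec:inf}

Let $I=\R$ and $U''\in H^s_\ul$. Then $g\in H^{s+1}_\ul$, and the change of variables $z=U(y)$ preserves $H^s$. For $l\le s$, the functions $g^{(l)}$ and $(1/g)^{(l)}$ are bounded, and $g^{(l+1)}\in L^2_\ul$. Hence \eqref{eq:lap}, \eqref{eq:uj}, \eqref{eq:kato2} and \eqref{eq:mult} give, for $j\le s$,
\[
\nn{u_j}\lesssim k^{-1/2}\|h^{(j)}\|_2+\sum_{l<j}\big(\nn{u_l}+\nn{u_l}^{1/2}\nn{u_{l+1}}^{1/2}\big).
\]
By Young's inequality and induction, $\nn{u_j}\lesssim k^{-1/2}\|h\|_{H^j}$. Multiplication by $f\in H^s_\ul$ is bounded on $H^s$. So \eqref{eq:Xi} and \eqref{eq:Xij} prove the sufficiency part of Theorem \ref{thm:Hs}(a).

\subsection{Stability for a finite channel}

Let $J=[z_0,z_1]$. Now $u_1$ has the boundary values $\beta_l(c)=u'(z_l,c)$, $l=0,1$. To lift them we use
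\[
\zeta_0=\frac{\sinh k(1-y)}{\sinh k},\qquad\zeta_1=\frac{\sinh ky}{\sinh k}.
\]
These satisfy $0\le\zeta_l\le1$, $\|\zeta_l\|_k\lesssim k^{1/2}$ and $|\zeta_l'|\lesssim\min(k,1/\operatorname{dist}(z,\p J))$. Moreover $H_c\zeta_l=g'\zeta_l/(z-c)$, so that $\|H_c\zeta_l\|_{-k}\lesssim k^{-1/2}$ by \eqref{eq:cauchy}. For $\varphi\in H^1(J)$ and $\varphi^\circ=\varphi-\sum_l\varphi(z_l)\zeta_l$, estimate \eqref{eq:lap} therefore gives
\begin{equation}\label{eq:lift}
\|\varphi\|_k+\|\varphi^\circ\|_k\lesssim\|H_c\varphi\|_{-k}+k^{1/2}\big(|\varphi(z_0)|+|\varphi(z_1)|\big).
\end{equation}

\begin{lem}[Boundary contributions]\label{lem:bdry}
For $h\in H^1(J)$, the solution of \eqref{eq:u} satisfies $\nn{u_1}+k^{1/2}\|\beta_l\|_{L^2_\la}\lesssim\|h\|_{H^1}$, and
\[
\p_c\beta_l=\frac{h(z_l)}{g(z_l)(z_l-c)}+r_l,\qquad\|r_l\|_{L^2_\la}\lesssim k^{1/2}\|h\|_{H^1}.
\]
If $h\in H^1_0$, then $\|r_l\|_{L^2_\la}\lesssim\|h\|_{H^1}$.
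\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Hs}(c) and of sufficiency in (b)]
Part (c) follows from Lemma \ref{lem:eig}, Lemma \ref{lem:bdry} and \eqref{eq:u0}--\eqref{eq:Xij}.

Let $y(1-y)U''\in H^2$. As $U''\in L^2$, this function vanishes on the walls, and Hardy's inequality gives $U''\in H^1$. With $\tilde d(z)=\operatorname{dist}(z,\p J)$, we thus have $g\in H^2$ and $\tilde dg''',\tilde df''\in L^2$. Let $h\in H^2\cap H^1_0$ with $\|h\|_{H^2}=1$. On the walls, \eqref{eq:u} gives $u''=-g'u'/g$. Hence
\[
u_2(z_l)=-(g'/g)(z_l)\beta_l+2\p_c\beta_l=\mathcal O(1)\quad\text{in }L^2_\la .
\]
By Lemma \ref{lem:tools}, all terms on the right of \eqref{eq:uj} for $j=2$, except $g'''u/(z-c)$, have norm $\lesssim1+\nn{u_2}^{1/2}$ in $L^2(d\la;\|\cdot\|_{-k})$.

For the remaining term, put $F=\tilde dg'''$ and $\vartheta=u\chi/\tilde d$, where $\chi\in H^1_0$. Up to a factor $C\|u'\|_2\|\chi'\|_2$, the function $\vartheta$ is bounded by $1$ and, for $\la\in J$, satisfies the hypothesis of \eqref{eq:sing} with $\delta=\tilde d(\la)/2$. Therefore, for all $\la\in\R$,
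\[
\Big\|\frac{g'''u}{z-c}\Big\|_{-k}\lesssim\|u\|_k\Big(\cM F(\la)+\sum_l\int_J\frac{|F(z)|\,dz}{|z-z_l|+|\la-z_l|}\Big).
\]
This is $\mathcal O(1)$ in $L^2_\la$, by \eqref{eq:u0} and Hilbert's inequality.

Now \eqref{eq:lift} gives $\nn{u_2}\lesssim k^{1/2}$, and \eqref{eq:Xij} gives $\|\Xi(t)\|_{H^2}\lesssim1$. As $\Xi$ vanishes on the walls, $|\Xi|\lesssim\tilde d$. Hence $\|f\Xi\|_{H^2}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bdry}]
Let $\|h\|_{H^1}=1$. Testing \eqref{eq:u} with $\zeta_l$ gives
\begin{equation}\label{eq:beta}
(-1)^lg(z_l)\beta_l=\int\frac{(h-g'u)\zeta_l}{z-c}dz .
\end{equation}
The right side is the Cauchy integral of $h\zeta_l$ plus $\mathcal O(k^{-1/2}\|u\|_k)$. With \eqref{eq:u0}, we obtain $\|\beta_l\|_{L^2_\la}\lesssim k^{-1/2}$ and $\|\beta_l\|_{L^4_\la}\lesssim1$. Then \eqref{eq:uj}, \eqref{eq:lift} and Lemma \ref{lem:tools} give $\nn{u_1}+\nn{u_1^\circ}\lesssim1+\nn{u_1}^{1/2}$. So both norms are $\mathcal O(1)$.

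We differentiate \eqref{eq:beta} by means of the rule
\begin{equation}\label{eq:rule}
\p_c\int_JF\,dz=\int_JDF\,dz-[F],\qquad[F]:=F|_{z_1}-F|_{z_0}.
\end{equation}
This gives the stated formula, with
\[
(-1)^lg(z_l)r_l=\int\frac{(h\zeta_l)'-(g'\zeta_l)'u-g'\zeta_lu_1^\circ}{z-c}dz-\sum_j\beta_j\int\frac{g'\zeta_l\zeta_j}{z-c}dz .
\]
We have $\|(h\zeta_l)'\|_2\lesssim k^{1/2}$. If $h\in H_0^1$, Hardy's inequality improves this to $\mathcal O(1)$. The other terms are $\mathcal O(1)$ in $L^2_\la$. For the second term this follows from \eqref{eq:kato2} and \eqref{eq:u0}, and for the third from \eqref{eq:cauchy}. The last terms are products of two $L^4$ functions.
\end{proof}

\subsection{Necessity of the assumptions}\label{sec:necreg}

Assume \eqref{eq:stab}, in the setting of Theorem \ref{thm:Hs}(a) or (b). It suffices to prove the regularity of $U''$, since (P) then follows from Lemmata \ref{lem:dual} and \ref{lem:pen}.

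Fix $k$ and work in the variable $y$. For $0\le t\le1$, the function $\Phi=e^{itU}\psi$ is bounded in $H^1$ and solves
\[
(k^2-\p_y^2)\Phi=W-2itU'\Phi'-itU''\Phi-t^2(U')^2\Phi .
\]
Since $\|W(t)-\omega_0\|_2\lesssim t$, it follows that $\|\Xi(t)-tG_k\omega_0\|_{H^2}\lesssim t^2$. Moreover, if $U''\in H^j_\ul$ for some $j<s$, then $\Xi(t)$ is bounded in $H^{j+2}$. By \eqref{eq:Xi}, $U''\Xi(t)=i(W(t)-\omega_0)$ is bounded in $H^s$.

If $I=\R$, let $\omega_0\ge0$ be a fixed bump function translated to $y_0$. For a fixed small $t$ we have $|\Xi(t)|\gtrsim1$ on $[y_0-1,y_0+1]$, uniformly in $y_0$. Dividing by $\Xi$, we see that $U''\in H^j_\ul$ implies $U''\in H^{j+1}_\ul$ for $j<s$.

If $I=[0,1]$, take $\omega_0=\sin\pi y$ and put $\rho=y(1-y)$. Division by $\rho$ maps $H^{j+1}\cap H^1_0$ into $H^j$. So, for small $t$, the function $\Xi/\rho$ lies in $H^1$ and is bounded away from zero. The function $U''\Xi\in H^2$ vanishes on the walls, because $U''\Xi/\rho\in L^2$. Hence $U''=(U''\Xi/\rho)/(\Xi/\rho)\in H^1$. But then $\Xi\in H^3$, and $\rho U''=U''\Xi/(\Xi/\rho)\in H^2$. This completes the proof of Theorem \ref{thm:Hs}. \qed

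\section{Linear inviscid damping with the optimal rates}\label{sec:damp}

In the time scale of Section \ref{sec:pen}, the damping estimates of Theorem \ref{thm:damp} amount to
\[
\|\psi(t)\|_k\lesssim t^{-1}\|\omega_0\|_{H^1},\qquad\|\psi(t)\|_2\lesssim t^{-2}\|\omega_0\|_{H^2},
\]
uniformly in $k$. Bounded physical times are covered by $\|\psi\|_k\lesssim k^{-1}\|\omega\|_2$. The scattering rate follows from \eqref{eq:damp} by integrating $\|\p_tW\|_{L^2}=\|U''v_2\|_{L^2}$. Part (a) and the last sentence of part (b) thus follow from Theorem \ref{thm:Hs} and Lemma \ref{lem:dual}. It remains to relate \eqref{eq:damp} to (F).

A function $F$ belongs to $\cA$ if and only if $F\in H^1_\ul$ and
\begin{equation}\label{eq:A}
|\langle F'',e^{-itz}\varphi\rangle|\lesssim\|\varphi\|_{H^1}
\end{equation}
for all $t\in\R$ and all $\varphi$ supported in an interval of length $2$. Indeed, $F\in\cA$ means that the functions $\chi F$ and $(\chi F)''$ have bounded Fourier transforms, and $\|\hat\varphi\|_1\lesssim\|\varphi\|_{H^1}$. This description is local. By the product and chain rules, it is preserved under multiplication, and under taking reciprocals of functions that are bounded away from zero. In particular, (F) implies that $g\in H^2_\ul$ and that $g'=f/g$ is the restriction of a function in $\cA$.

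\subsection{Sufficiency}

Assume (P) and (F). Let $\|h\|_{H^2}=1$, $\|e\|_2=1$ and $b=G_ke$, so that $\|b\|_{H^2}+k\|b\|_{H^1}\lesssim1$. Let $m$ be given by \eqref{eq:m}. Call a function of $\la$ \emph{admissible} if its Fourier transform is bounded, uniformly in $\e$ and $k$. It suffices to show that $m''(\cdot+i\e)$ is admissible, because this means that $t^2e^{-\e t}|\int\psi(t)e\,dy|\lesssim1$. Functions of size $\mathcal O(1)$ in $L^1_\la$ are admissible, and so is $(z-c)^{-1}$ for each $z$.

Let $w$ solve \eqref{eq:u} with $h$ replaced by $g'b\in H^1_0$, and let $w_1=Dw$. By \eqref{eq:u0}, Section \ref{sec:inf} and Lemma \ref{lem:bdry},
\begin{equation}\label{eq:uw}
\nn u+\nn{u_1}\lesssim1,\qquad\nn w+\nn{w_1}+\|w'(z_l)\|_{H^1_\la}\lesssim k^{-1}.
\end{equation}
Here and below, boundary terms are absent if $I=\R$. Put $P=h-g'u$ and $Q=b-w$. Then
\begin{equation}\label{eq:PQ}
-(gu')'+\frac{k^2u}g=\frac P{z-c},\qquad-(gw')'+\frac{k^2w}g=\frac{g'Q}{z-c}.
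\end{equation}
By \eqref{eq:res} and the first of these equations,
\[
m=\int\frac{Pb}{z-c}dz=\int\Big(\frac{PQ}{z-c}+gu'w'+\frac{k^2uw}g\Big)dz .
\]
The last expression is stationary with respect to $u$ and $w$. Differentiate it by \eqref{eq:rule}. By \eqref{eq:PQ}, the terms containing $u_1$ integrate to $[gu_1w']=[gu'w']$, and so do the terms containing $w_1$. Thus
\[
m'=\int\Big(\frac{(h'-g''u)Q+Pb'}{z-c}+B\Big)dz+[gu'w'],\qquad B=g'u'w'+k^2(1/g)'uw .
\]
A second differentiation gives
\begin{equation}\label{eq:m2}
\begin{split}
m''={}&\int\frac{(hb)''}{z-c}-\int\frac{h''w+h'w_1+(g'b)'u_1+(2g''b'+g'b'')u}{z-c}\\
&+\int\frac{g''(u_1w+uw_1)}{z-c}+\int DB\\
&-\Big[\frac{hb'}{z-c}+g'u'w'\Big]+\p_c[gu'w']-\Big\langle g''',\frac{uQ}{z-c}\Big\rangle .
\end{split}
\end{equation}
The last pairing means $-\int g''\p_z\frac{uQ}{z-c}$; note that $uQ$ vanishes on the walls.

The first integral is admissible, because $\|(hb)''\|_1\lesssim1$. The next three are $\mathcal O(1)$ in $L^1_\la$ by \eqref{eq:uw}, combined respectively with \eqref{eq:kato2}, with \eqref{eq:mult} for the norm $\|\cdot\|_*$, and with \eqref{eq:mult2}. By Lemma \ref{lem:bdry} and \eqref{eq:uw}, the boundary terms are $\mathcal O(1)$ in $L^1_\la$, apart from bounded multiples of $(z_l-c)^{-1}$ and of $w'(z_l)(z_l-c)^{-1}$. These are admissible, since the Fourier transform of $w'(z_l)\in H^1_\la$ is integrable.

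Condition (F) enters in the last term. Let $\chi_n$ be a partition of unity by translates of a smooth function supported in an interval of length $2$. Write $\chi_nuQ=\int e^{i\la\sigma}V_n(\sigma,z)d\sigma$. Then
\[
\frac{\chi_nuQ}{z-c}=\int e^{i\la t}e^{-itz}Z_{n,t}(z)\,dt,\qquad Z_{n,t}=i\int_{-\infty}^te^{i\sigma z}e^{-\e(t-\sigma)}V_n\,d\sigma .
\]
Apply \eqref{eq:A} to $g'$, and \eqref{eq:kato} with $k=1$ to $Z_{n,t}$ and $Z_{n,t}'$. This bounds the Fourier transform of the last term in \eqref{eq:m2} by a constant times
\[
\sum_n\Big(\|\chi_nuQ\|_{L^2_\la H^1}+\|D(\chi_nuQ)\|_{L^2_\la H^1}\Big).
\]
Let $\|\cdot\|_{(n)}$ be the $H^1$ norm on $J\cap\operatorname{supp}\chi_n$. The $n$th summand is bounded by the $L^2_\la$ norm of
\[
\big(\|u\|_{(n)}+\|u_1\|_{(n)}\big)\big(\|b\|_{(n)}+\|b'\|_{(n)}+\|w\|_{(n)}\big)+\|u\|_{(n)}\|w_1\|_{(n)} .
\]
By the Cauchy--Schwarz inequality, it remains to check that
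\[
\sum_n\Big(\sup_\la\|u\|_{(n)}^2+\sup_\la\|w\|_{(n)}^2\Big)\lesssim1 .
\]
In the finite channel the sum is finite, and this is \eqref{eq:u0}. In the infinite channel it follows from \eqref{eq:uw}, since
\[
\big|\p_\la\|\chi_nu\|_{H^1}^2\big|\le2\|\chi_nu\|_{H^1}\|D(\chi_nu)\|_{H^1},
\]
and likewise for $w$. This proves Theorem \ref{thm:damp}(b). \qed

\subsection{Necessity}

The factor $N(\la)=N(\la+i0)$ in \eqref{eq:mu} has one more derivative than $g'$.

\begin{lem}\label{lem:N}
Fix $k$ and $j\in\{1,2\}$. If $g$ is locally of class $H^j$ in the interior of $J$, then so is $N$. If $I=\R$ and $g\in H^j_\ul$, then $N\in H^j_\ul$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:damp}(c)]
Assume \eqref{eq:damp} and fix $k$. By Lemma \ref{lem:pen}, $E_k$ has no zeros. Let $\la_0$ be an interior point of $J$, and take $m=\alpha/E_k$ from Lemma \ref{lem:read}. The Fourier transform of $m(\cdot+i0)$ is $\mathcal O(\langle t\rangle^{-2})$. Hence this function lies in $\cA$ and in $C^{3/4}$.

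Suppose that $|m|\le\eta$ at a point near $\la_0$, with $\eta$ small. Then $|E_k|\gtrsim1/\eta$ on an interval of length $\eta^{4/3}$, so Lemma \ref{lem:E}(a) forces $\eta^{-2/3}\lesssim1$. Thus $|m|\gtrsim1$, and $E_k(\cdot+i0)=\alpha/m$ is of class $\cA$ near $\la_0$. By \eqref{eq:mu}, so is $Ng'$, where $|N|\approx1$.

Since $g\in H^1_\ul$, Lemma \ref{lem:N} with $j=1$ shows that $g'$ is locally in $H^1$. With $j=2$, it then shows that $g'$, and hence $f=gg'$, is locally of class $\cA$ in the interior of $J$. If $I=\R$, all bounds are uniform in $\la_0$. If $I=[0,1]$, then $f$ is of class $H^2$ near the ends of $J$ and can be extended across them. In both cases (F) holds. In particular $U''\in H^1_\ul$, and Lemma \ref{lem:pen} gives (P).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Up to a constant factor, $N(\la)=\varphi_-(\la,\la)\varphi_+(\la,\la)$, where the first argument is $z$. For $r=z-\la>0$ put
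\[
F=\varphi_+/r,\qquad p=g\,(r\varphi_+'-\varphi_+),\qquad\gamma(r)=1/g(\la+r).
\]
The Rayleigh equation becomes $F'=\gamma p/r^2$, $p'=k^2r^2\gamma F$. Since $U''\in L^2_\ul$, we have $\varphi_+'=\mathcal O(r^{-1/2})$. Hence $p|_{r=0}=-g(\la)\varphi_+(\la,\la)$. For a fixed small $r_1$,
\[
p(r)=p(r_1)-k^2F(r_1)\int_r^{r_1}\rho^2\gamma(\rho)\,d\rho+k^2\int_r^{r_1}\!\!\int_\rho^{r_1}\frac{\rho^2}{\sigma^2}\gamma(\rho)\gamma(\sigma)p(\sigma)\,d\sigma\,d\rho .
\]
This is a Volterra equation, and $\rho\le\sigma$ in the last integral. Its solution $p\in C([0,r_1])$ is therefore an entire function of $\gamma\in L^1(0,r_1)$, and it is linear in $(F(r_1),p(r_1))$.

The map $\la\mapsto\gamma\in L^1(0,r_1)$ is of class $C^j$, because $1/g\in H^j$ locally. Away from $z=\la$, the functions $F$ and $p$ are analytic in $\la$ with values in $H^{j+1}_z\subset C^j_z$, by Lemma \ref{lem:jost}(a) and their differential equations. So their values at $z=\la+r_1$ are also of class $C^j$ in $\la$. Hence $g(\la)\varphi_+(\la,\la)$ is of class $C^j$, and the same holds for $\varphi_-$. If $I=\R$, the bounds are uniform after removing the factors $\varphi^0_\pm(y_0)$, whose product is $1$.
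\end{proof}

\subsection{Examples}

\begin{enumerate}
\item \emph{Scattering without continuity of $U''$.} Let $I=[0,1]$, and let $U''$ be any measurable function between two positive constants. Then $\int|\omega|^2/U''$ is conserved. By Theorem \ref{thm:L2}, every $L^2$ solution scatters.

\item \emph{Unstable convex flows.} Let $I=[0,1]$ and $U''\ge1$. Suppose that near some interior point $U''$ belongs to $L^2$, but to no $L^p$ with $p>2$. Rayleigh's criterion excludes growing modes. However, an $A_2$ weight lies locally in $L^q$ for some $q>1$. By \eqref{eq:mu}, condition (M) fails, and so some solutions are unbounded in $L^2$.

\item \emph{Optimal damping without $H^2$ stability.} In the first example, let $U'''$ have bounded variation and a jump in the interior. Then (F) holds. There are no eigenvalues, by the proof of Theorem \ref{thm:L2}, so (P) holds by Lemma \ref{lem:eig}. Both damping rates are valid, although \eqref{eq:stab} fails for $s=2$.

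\item \emph{Failure of the rate $t^{-2}$.} Let $0\le\chi\in C_c^\infty((0,\frac12))$ be nonzero, and put
\[
f(z)=\delta\chi(z)\sum_{j\ge1}j4^{-j}\cos(2^jz),\qquad g^2=1+2\int_{-\infty}^zf .
\]
Define $U$ by $U'=g(U)$ and $U(0)=0$. Then $U\in C^{3,\alpha}$ for all $\alpha<1$. For small $\delta>0$, (P) holds in either channel by \eqref{eq:small}. But $|\hat f(2^j)|\approx\delta j4^{-j}$ for large $j$. So (F) fails, and therefore \eqref{eq:damp} fails as well.
\end{enumerate}

\begin{thebibliography}{WZZhu}
\bibitem[vC]{vC} J.~A. van Casteren, Operators similar to unitary or selfadjoint ones, \emph{Pacific J. Math.} 104 (1983).
\bibitem[GNRS]{GNRS} E. Grenier, T. Nguyen, F. Rousset and A. Soffer, Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method, \emph{J. Funct. Anal.} 278 (2020).
\bibitem[HMW]{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973).
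\bibitem[J1]{J1} H. Jia, Linear inviscid damping near monotone shear flows, \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1902.06849.
\bibitem[J2]{J2} H. Jia, Linear inviscid damping in Gevrey spaces, \emph{Arch. Ration. Mech. Anal.} 235 (2020); arXiv:1904.01188.
\bibitem[LRWZ]{LRWZ} H. Li, S. Ren, Y. Wang and G. Zhang, Instability of shear flows with neutral embedded eigenvalues, arXiv:2602.07807.
\bibitem[LiZ]{LiZ} H. Li and W. Zhao, Asymptotic stability in the critical space of 2D monotone shear flow in the viscous fluid, arXiv:2306.03555.
\bibitem[LZ]{LZ} Z. Lin and C. Zeng, Inviscid dynamical structures near Couette flow, \emph{Arch. Ration. Mech. Anal.} 200 (2011).
\bibitem[Na]{Na} S.~N. Naboko, Conditions for similarity to unitary and self-adjoint operators, \emph{Funct. Anal. Appl.} 18 (1984).
\bibitem[NT]{NT} N. Nikolski and S. Treil, Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator, \emph{J. Anal. Math.} 87 (2002).
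\bibitem[Pe]{Pe} D.~B. Pearson, A generalization of the Birman trace theorem, \emph{J. Funct. Anal.} 28 (1978).
\bibitem[Pr]{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984).
\bibitem[RZ]{RZ} S. Ren and Z. Zhang, Linear inviscid damping in the presence of an embedding eigenvalue, arXiv:2402.18229.
\bibitem[St]{St} S.~A. Stepin, Nonself-adjoint Friedrichs model in hydrodynamic stability, \emph{Funct. Anal. Appl.} 29 (1995).
\bibitem[Sz]{Sz} B. Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, \emph{Acta Sci. Math. (Szeged)} 11 (1947).
\bibitem[WZZ]{WZZ} D. Wei, Z. Zhang and W. Zhao, Linear inviscid damping for a class of monotone shear flow in Sobolev spaces, \emph{Comm. Pure Appl. Math.} 71 (2018); arXiv:1509.08228.
\bibitem[WZZhu]{WZZhu} D. Wei, Z. Zhang and H. Zhu, Linear inviscid damping for the $\beta$-plane equation, \emph{Comm. Math. Phys.} 375 (2020); arXiv:1809.03065.
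\bibitem[Z1]{Z1} C. Zillinger, Linear inviscid damping for monotone shear flows, \emph{Trans. Amer. Math. Soc.} 369 (2017); arXiv:1410.7341.
\bibitem[Z2]{Z2} C. Zillinger, Linear inviscid damping for monotone shear flows in a finite periodic channel, boundary effects, blow-up and critical Sobolev regularity, \emph{Arch. Ration. Mech. Anal.} 221 (2016); arXiv:1506.04010.
\end{thebibliography}

\end{document}
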